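# Terminal chords beyond the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtiel and Yeats proved a central limit theorem for additive statistics of a random connected chord diagram. We replace it by a total variation approximation of optimal order and describe the whole set of terminal chords. We prove mod-Poisson convergence on the entire complex domain. We prove their conjectured local limit law for the first terminal chord and disprove their conjecture on gaps of fixed length. Finally, for a class of Dyson–Schwinger equations, we extend their fixed-$k$ asymptotics of the next-to$^k$-leading log coefficients to all $k$ simultaneously. There is a phase transition at $k\asymp\log n$.

## 1. Introduction

A chord diagram of size $n$ is a perfect matching of $\{1,\dots,2n\}$. It is *connected* if its crossing graph is connected. A chord $\{a<b\}$ is *terminal* if no chord $\{c<d\}$ has $a<c<b<d$. The *intersection order* lists the root chord (the one containing 1), and then, recursively, the components left by its removal, in order of their first points.

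Let $X_n$ be uniform among the $c_n$ connected diagrams of size $n$. Recall that $c_n\sim(2n-1)!!/e$ [SE]. Let $t_1<\dots<t_T=n$ be the indices of the terminal chords, and put $t_0=1$ and $d_j=t_j-t_{j-1}$. The *gaps* are $d_2,\dots,d_T$, and $J_\ell$ is the number of gaps equal to $\ell$. The word $W_n\in\{0,1\}^{n-1}$ has a 1 for each terminal chord among the chords $2,\dots,n$ of $X_n$.

For diagrams $C$ of size at least 4, define three classes by what remains after removing the root:

- $\mathcal C_1$: a single component $C^-$;
- $\mathcal C_2$: a single chord, followed by a component $C^-$;
- $\mathcal C_3$: a component $C^-$, followed by a single chord.

A statistic $f$ is *additive*, with increments $\delta_1,\delta_2,\delta_3$, if $f(C)=f(C^-)+\delta_i$ on $\mathcal C_i$.

### 1.1 Previous results

The main theorem of Courtiel and Yeats [CY1] says that integer-valued additive statistics are asymptotically Gaussian. Examples are $T$ and $J_1$, with means $\sim\log n$ and $\sim\frac12\log n$. They also prove $\mathbb Et_1\sim2n/3$ and estimate $\mathbb P(t_1\ge n-k)$ for fixed $k$.

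They conjecture that $t_1/n$ has a local limit law with density $\frac12(1-t)^{-1/2}$. They also conjecture that $J_\ell$ is asymptotically Gaussian with mean and variance proportional to $(\log n)/n^{\ell-1}$. (I refer to the March 2016 version of [CY1].)

The closest related work that I know is the following.

- Courtiel, Yeats and Zeilberger [CYZ] give a bijection with *bridgeless* rooted maps that sends terminal chords to vertices.
- For *unrestricted* rooted maps, Bodini, Courtiel, Dovgal and Hwang [BCDH] obtain $\mathbb Eu^{\#\text{vertices}}\sim(2n)^{u-1}/\Gamma(u)$ and a Beta$(1,\frac12)$ limit for the number of root edges. Bridgeless maps have limiting proportion $1/e$, so these formulas do not transfer directly.
- Courtiel and Yeats [CY2] extend the log-expansion asymptotics of [CY1] to general Dyson–Schwinger equations, still for fixed $k$.
- Bellon [Be] and Bellon and Clavier [BC] derive the large-order behaviour of anomalous dimensions in particular models from the poles of the Mellin transform. Borinsky, Dunne and Yeats [BDY] treat the equation of [CY1] when the Mellin transform is the reciprocal of a polynomial with rational roots.

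### 1.2 New results on chord diagrams

**Theorem 1.** Let $2\le M\le n$. Let $R,R'$ be Poisson with mean $\frac12\log(n/M)$, and let $\xi_l$ be Bernoulli with mean $1/(2l-1)$. Take these variables and $X_M$ to be independent. The implied constants below are absolute.

(a) For every additive statistic $f$ with values in an abelian group,
$$d_{TV}\Big(f(X_n),\ f(X_M)+(n-M)\delta_1+R(\delta_2-2\delta_1)+R'(\delta_3-2\delta_1)\Big)=O(1/M).$$
For $n\ge2M\ge8$, the order $1/M$ is attained by some $f$.

(b) With the $\xi$-block empty when $R\ge n-M$,
$$d_{TV}\big(W_n,\ \xi_{n-R-1}\cdots\xi_{M+1}\xi_M\,W_M\,1^R\big)=O(1/M).$$

Letting $n\to\infty$ and then $M\to\infty$ in (a) gives the central limit theorem of [CY1], and also its multivariate form. It also corrects the constants when $\delta_1\neq0$. In [CY1] they involve $\delta_i-\delta_1$ instead of $\delta_i-2\delta_1$, which fails for $f(C)=|C|$.

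**Corollary 2.** (a) In finite-dimensional distributions,
$$(n-t_1,\ n-t_2,\dots)/n\Rightarrow(U_1^2,\ U_1^2U_2^2,\dots),$$
where the $U_i$ are independent and uniform on $[0,1]$. Equivalently, $(d_1,d_2,\dots)/n$ converges to GEM$(\frac12)$.

(b) If $a_n\to\infty$ and $a_n\le b_n=o(n)$, then $(J_\ell)_{a_n\le\ell\le b_n}$ is at total variation distance $o(1)$ from independent Poisson variables with means $1/(2\ell)$.

**Theorem 3.** Fix $m\ge1$. Put $f_\ell=v_\ell$ for $1\le\ell\le m$ and $f_\ell=u$ for $\ell>m$. There is an entire function $\Phi_m$ such that, locally uniformly on $\mathbb C^{m+1}$,
$$\mathbb E\prod_{j=2}^Tf_{d_j}=n^{(v_1+u)/2-1}\big(\Phi_m(v_1,\dots,v_m,u)+O(1/n)\big).\tag{1}$$
It is positive when all $v_\ell\ge0$ and $u>0$. Moreover:

(a) $\Phi_1(u,u)=(2/e)^{u-1}/\Gamma(u+1)$. Hence, with $\gamma_E$ denoting Euler's constant,
$$\mathbb ET=\log(2n)+\gamma_E-1+O(1/n),\qquad\operatorname{Var}T=\mathbb ET-\pi^2/6+O(1/n).$$

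(b) Put $\lambda=\frac12\log n$. Uniformly for $i,j=O(\lambda)$,
$$\mathbb P(J_1=i,\ T=1+i+j)=\frac{\lambda^{i+j}}{n\,i!\,j!}\Big(\Phi_1(i/\lambda,j/\lambda)+O(\lambda^{-1/2})\Big).$$

(c) The vector $(J_2,\dots,J_m)$ converges in law without normalisation. For every $\ell\ge2$, $\mathbb EJ_\ell$ has a finite positive limit. Thus the conjecture of [CY1] on $J_\ell$ is false for every $\ell\ge2$.

Write $(a)_j$ for the rising factorial and define
$$\Lambda_a(k,\lambda)=[y^k]\frac{e^{\lambda y}}{(1-y)^a}=\sum_{j=0}^k\frac{\lambda^j}{j!}\frac{(a)_{k-j}}{(k-j)!}.$$

**Theorem 4.** Put $\lambda=\frac12\log n$. There is a continuous positive function $\chi$ on $[0,1]$, with $\chi(0)=e/2$ and $\chi(1)=\sqrt\pi/2$, such that uniformly over the whole support $0\le k\le n-2$,
$$\mathbb P(t_1=n-k)\sim n^{-1}\chi\big(\min(k/\lambda,1)\big)\,\Lambda_{1/2}(k,\lambda).$$
In particular, with $z=(k-\lambda)/\sqrt\lambda$,
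$$\mathbb P(t_1=n-k)\sim\begin{cases}\dfrac1{2\sqrt{2\pi n}\,\lambda^{1/4}}\displaystyle\int_0^\infty w^{-1/2}e^{-(z-w)^2/2}\,dw&\text{if }z=O(1),\\[3mm]\dfrac1{2\sqrt{n(k-\lambda)}}&\text{if }z\to+\infty.\end{cases}$$

The range $k\asymp n$ is the conjectured local limit law.

### 1.3 New results on Dyson–Schwinger equations

Fix a real $s>1$ and consider the equation of [CY2] with finitely many primitives:
$$G(x,L)=1-\sum_{q=1}^Qx^qG(x,\partial_{-\rho})^{1-sq}(e^{-L\rho}-1)F_q(\rho)\Big|_{\rho=0},\qquad F_q(\rho)=\sum_{j\ge0}f_{q,j}\rho^{j-1}.\tag{2}$$
The equation of [CY1] is the case $s=2$, $Q=1$. Write
$$G=1-\sum_{0\le k<n}g_{n,k}\,x^n\frac{(-L)^{n-k}}{(n-k)!},\qquad g_n=g_{n,n-1}.$$
The $g_{n,k}$ are the next-to$^k$-leading log coefficients, and $\gamma=\sum g_nx^n$ is the anomalous dimension.

**Hypothesis (H).** We have $f_{1,0}=1$. There are finitely many distinct $\omega_p$ of modulus 1, and constants $K$ and $0<\varrho<1$, such that
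$$\Big|f_{q,j}-\sum_p\kappa_{q,p}\omega_p^j\Big|\le K\varrho^j,\qquad|\kappa_{q,p}|\le K.$$

Up to rescaling, this says that $f_{1,0}\neq0$ and that the nearest nonzero singularities of the $F_q$ are simple poles. Put $f_{2,0}=0$ if $Q=1$, and set
$$N_n=\prod_{l=1}^{n-1}(sl-1),\qquad\alpha=\frac{f_{2,0}+(s-1)f_{1,1}}s,\qquad\theta_p=\frac{s-1}s\kappa_{1,p},\qquad\beta_p=\theta_p+\frac\alpha{\omega_p}.$$
In the *one-pole case*, where $\omega=1$ is the only $\omega_p$, we drop the index $p$.

**Theorem 5.** Assume (H) and let $\beta^*=\max_p\Re\beta_p$. There are constants $S_p$ such that
$$g_n/N_n=\sum_pS_p\,\omega_p^n\,n^{\beta_p}+O(n^{\beta^*-1}\log n).$$
In the one-pole case, $g_n/N_n=n^\beta(S+O(1/n))$, with an implied constant depending only on $s,Q,K,\varrho$. If in addition all $f_{q,j}\ge0$ and $\theta>0$, then $S>0$.

This is the shape predicted by [Be, BC, BDY]. What is new is a proof for general Mellin transforms, with uniformity and nonvanishing of $S$.

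**Theorem 6.** In the one-pole case, suppose that all $f_{q,j}\ge0$ and $\alpha,\theta>0$. Put $\lambda=\alpha\log n$. There is a continuous positive function $\Xi$ on $[0,1]$, with $\Xi(0)=1$ and $\Xi(1)=S\,\Gamma(1+\theta)$, such that uniformly for $0\le k<n$,
$$g_{n,k}\sim N_n\,\Xi\big(\min(k/\lambda,1)\big)\,\Lambda_{1+\theta}(k,\lambda).$$

The fixed-$k$ estimate of [CY1, CY2] is $g_{n,k}\sim N_n\lambda^k/k!$. By Theorem 6 and Lemma 9 below, it remains true for $k=o(\log n)$, and it holds up to a bounded factor for $k\le(1-\delta)\lambda$. It fails by an unbounded factor once $k\ge(1-o(1))\lambda$, because $\sum_i(1+\theta)_i/i!$ diverges.

Hwang [H] found a similar convolution law for polynomials over finite fields.

## 2. Proofs of Theorem 1 and Corollary 2

We use the root decomposition of [CY1]. Removing the root leaves nested components $C_1,\dots,C_r$, with $C_1$ outermost. The right end of the root lies in one of the $2|C_i|-1$ inner intervals of each $C_i$. The components and these intervals can be chosen freely, and they determine the diagram. Removing the root does not affect whether another chord is terminal.

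So $\mathcal C_1$ has $(2n-3)c_{n-1}$ members of size $n$, and $\mathcal C_2$ and $\mathcal C_3$ each have $(2n-5)c_{n-2}$. Given the class, $X_n^-$ is uniform. By [CY1], $c_{n-1}/c_n=1/(2n)+1/(4n^2)+O(n^{-3})$. The three classes therefore have probabilities
$$1-\frac1n+O(n^{-2}),\qquad\frac1{2n}+O(n^{-2}),\qquad\frac1{2n}+O(n^{-2}).\tag{3}$$

**Proof of Theorem 1(a).** Put $Z_n=f(X_n)-n\delta_1$ and $e_i=\delta_i-2\delta_1$. By (3), the law of $Z_n$ is within $O(n^{-2})$ of the mixture of
$$Z_{n-1},\qquad Z_{n-2}+e_2,\qquad Z_{n-2}+e_3$$
with weights $1-\frac1n,\frac1{2n},\frac1{2n}$. Applied at $n-1$, this gives $d_{TV}(Z_{n-1},Z_{n-2})=O(1/n)$. So replacing $Z_{n-2}$ by $Z_{n-1}$ in the mixture costs only $O(n^{-2})$. Hence
$$d_{TV}(Z_n,\ Z_{n-1}+P_ne_2+P_n'e_3)=O(n^{-2}),$$
where $P_n,P_n'$ are independent Poisson variables of mean $\frac12\log\frac n{n-1}$. Convolution does not increase $d_{TV}$, so summing over the sizes $M+1,\dots,n$ proves the bound.

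For optimality, iterate $C\mapsto C^-$ as long as possible and let $f(C)$ be the final size. This statistic is additive with zero increments, and $f(X_M)\le M$. At size $m\ge5$ the iteration stops with probability at least $3(2m-7)c_{m-3}/c_m\asymp m^{-2}$, as one sees from components of sizes $m-3$ and $2$. Until it stops, it visits one of any two consecutive sizes. Thus $\mathbb P(f(X_n)>M)\ge c/M$ for an absolute $c>0$. ∎

**Proof of Theorem 1(b).** On the three classes, $W_n$ has the law of $0W_{n-1}$, $10W_{n-2}$ and $0W_{n-2}1$ respectively. Also $d_{TV}(0W_{n-2},W_{n-1})=O(1/n)$.

Let $\mathcal K_n$ be the Markov kernel sending $w$ to $0w$, $1w$, $w1$ with probabilities $1-\frac1n,\frac1{2n},\frac1{2n}$. As in (a),
$$d_{TV}(W_n,\mathcal K_nW_{n-1})=O(n^{-2}).$$

Take further independent Bernoulli variables $I_l$ of mean $1/(2l)$. Put
$$R_n=\sum_{M<l\le n}I_l,\qquad\widetilde W_n=\xi_{n-R_n-1}\cdots\xi_M\,W_M\,1^{R_n}.$$
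Condition on $\widetilde W_{n-1}$ and on $R_{n-1}=r$, where $0\le r\le n-3$. The next step appends 1 with probability $1/(2n)$. It prepends 1 with probability
$$\frac{1-1/(2n)}{2n-3-2r}=\frac1{2n}+\frac{r+1}{n(2n-3-2r)},$$
and otherwise it prepends 0. Since $(r+1)(2n-3-2r)\ge(r+1)(n-1-r)\ge n-1$,
$$d_{TV}(\widetilde W_n,\mathcal K_n\widetilde W_{n-1})\le\frac{\mathbb E(R_{n-1}+1)^2}{n(n-1)}=O\Big(\frac{1+\log^2(n/M)}{n^2}\Big).$$

Both errors sum to $O(1/M)$ over $n>M$. Kernels do not increase $d_{TV}$, and $\widetilde W_M=W_M$, so $d_{TV}(W_n,\widetilde W_n)=O(1/M)$. Finally, comparing each $I_l$ with $P_l$ gives $d_{TV}(R_n,R)=O(1/M)$. ∎

**Proof of Corollary 2.** It suffices to prove both claims for the model word in Theorem 1(b) with $M$ fixed, and then let $M\to\infty$. Put $N=n-R-1$, so that $N/n\to1$ in probability.

(a) For $0<y<1$, the probability that $\xi_l=0$ for all $yN<l\le N$ tends to $\sqrt y$. So the largest $l\le N$ with $\xi_l=1$, divided by $N$, tends in law to $U_1^2$. Conditionally on this index, the lower $\xi_l$ keep their law, and we iterate.

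(b) In the infinite sequence $\xi_1\xi_2\cdots$, the numbers of spacings of length $\ell$ between consecutive ones are independent Poisson variables with means $1/(2\ell)$. This is the Feller coupling [ABT].

With probability $1-o(1)$, we have $N\ge n/2$ and $\xi_l=1$ for some $l\in[M,a_n]$. On this event, the gaps of length at least $a_n$ in the model word are exactly the spacings of length at least $a_n$ whose upper end is at most $N$. The expected number of spacings of length at most $b_n$ with upper end above $n/2$ is $O(\sum_{l>n/2}b_nl^{-2})=o(1)$. ∎

## 3. An operator equation

Let $\Theta h=\gamma\cdot(sx\partial_x-1)h$. The following form of (2) is known; see [BDY] and the theses of Balduf and Olson-Harris. We include a proof.

**Lemma 7.** The series $\gamma$ is the unique solution in $x\mathbb C[[x]]$ of
$$\gamma=\sum_{q,j}f_{q,j}\,\Theta^jx^q,\tag{4}$$
and $g_{n,k}=[x^n]\Theta^{n-k-1}\gamma$.

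If $s=2$, $Q=1$, $f_{1,j}=f_j$ and $f_0=1$, then
$$\Theta^ix=\sum_{C:\ t_1(C)=i+1}x^{|C|}\prod_{j\ge2}f_{d_j(C)}.\tag{5}$$

*Proof.* Both (2) and (4) determine their solutions order by order in $x$. Let $\gamma$ solve (4) and put $G=e^{-L\Theta}1$.

We have $\Theta=x^{1/s}\mathsf Dx^{-1/s}$, where $\mathsf D=s\gamma x\partial_x$ is a derivation. So $e^{-L\mathsf D}$ is a substitution in $x$, and it sends $x^{-1/s}$ to $x^{-1/s}G$. Hence $e^{-L\Theta}x^q=x^qG^{1-sq}$. For every power series $\psi$ it follows that
$$x^qG(x,\partial_{-\rho})^{1-sq}\psi(\rho)\big|_{\rho=0}=\psi(\Theta)x^q.$$
By (4), the right side of (2) is therefore $1-\sum_{i\ge1}\frac{(-L)^i}{i!}\Theta^{i-1}\gamma$. This equals $G$, since $\Theta1=-\gamma$.

For (5), call the right side $A_i$, so that $A_0=x$. A diagram $C$ of size at least 2 corresponds bijectively to a triple consisting of its first component $C_1$, an inner interval of $C_1$, and the connected diagram $C'=C\setminus C_1$. We have $t_1(C)=t_1(C_1)+1$. The gaps of $C$ are those of $C_1$, followed by all the $d_j(C')$, $j\ge1$, if $|C'|\ge2$.

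Thus $A_{i+1}=(\sum_jf_jA_j)(2x\partial_x-1)A_i$. By uniqueness in (4), $\sum_jf_jA_j=\gamma$, and (5) follows. ∎

Under (H), $g_1=1$ and $g_2=s\alpha$. For $h=\sum_{n\ge1}h_nx^n$ write $\hat h_n=h_n/N_n$. Then
$$\widehat{(\Theta h)}_n=\sum_{\substack{l+r=n-1\\l\ge1,\ r\ge0}}B_{l,r}\,\hat g_{r+1}\hat h_l,\qquad B_{l,r}=\frac{N_{l+1}N_{r+1}}{N_{l+r+1}}=\prod_{i=1}^r\frac{si-1}{s(l+i)-1}\le\binom{l+r}r^{-1}.\tag{6}$$
For fixed $A$ and $i$,
$$\sum_{i\le r\le n/2}(r+1)^A(3/2)^r\binom nr^{-1}=O(n^{-i}),\tag{7}$$
because $\binom nr^{-1}\le(r/n)^r\le(r/n)^i2^{i-r}$ in this range.

**Lemma 8.** If $\hat g_n,\hat h_n=O(n^\sigma)$ for a real $\sigma$, then
$$\widehat{(\Theta h)}_n=\hat h_{n-1}+\frac{g_2}{sn}\hat h_{n-2}+\frac{(s-1)h_1}{sn}\hat g_{n-1}+O(n^{\sigma-2}).$$

*Proof.* The displayed terms come from $r=0$, $r=1$ and $l=1$ in (6). In every other term $\min(l,r)\ge2$, and the factor with the larger index is $O(n^\sigma)$. Apply (7) with $i=2$. ∎

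## 4. Proof of Theorem 5

Let $\bar\Theta$ be $\Theta$ with each $g_n$ replaced by $|g_n|$, and let $\phi=x+\dots+x^Q$. Following Bellon [Be], we introduce one series per pole. We also use two majorants:
$$Y_p=\sum_j\omega_p^j\Theta^j\sum_q\kappa_{q,p}x^q,\qquad E=\sum_j\varrho^j\bar\Theta^j\phi,\qquad\Pi=\sum_j\bar\Theta^j\phi.$$
By (4) and (H),
$$\Big|g_n-\sum_pY_{p,n}\Big|\le KE_n,\qquad|Y_{p,n}|\le K\Pi_n,\qquad E_n\le\Pi_n.\tag{8}$$
In particular $|g_n|\le K'\Pi_n$ for a constant $K'$.

**Step 1: a polynomial bound.** The equation $\Pi=\phi+\bar\Theta\Pi$ gives $\Pi_1=1$, $\Pi_2\le s$ and, for $n\ge3$,
$$\Pi_n\le1+\big(s(n-1)-1+K's\big)\Pi_{n-1}+K'sn\sum_{l=2}^{n-2}\Pi_l\Pi_{n-l}.$$
Put $b=2+21K'$ and $D_n=s^{n-1}(b)_{n-2}$. For $N\ge1$ and $0\le i\le N/2$,
$$\frac{(b)_i(b)_{N-i}}{(b)_N}\le\Big(\frac{b+N/2}{b+N}\Big)^i.$$
Summing the geometric series and using symmetry gives $\sum_{i=0}^N(b)_i(b)_{N-i}\le\frac4N(b)_{N+1}$. Taking $N=n-4$, and checking $n=3,4$ directly, we get
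$$n\sum_{l=2}^{n-2}D_lD_{n-l}\le20D_{n-1}.$$
Starting from $\Pi_2\le D_2$, induction gives $\Pi_n\le s(n-1+21K')D_{n-1}=D_n$. Hence $\hat\Pi_n=O(n^b)$.

**Step 2: lowering the exponent.** Call $\sigma$ *admissible* if $\hat E_n$ and all $\hat Y_{p,n}$ are $O(n^\sigma)$. By Step 1, $b$ is admissible.

Let $\sigma$ be admissible. Then $\hat g_n=O(n^\sigma)$ by (8). Lemma 8 holds equally for $\bar\Theta$. Applied to $E=\phi+\varrho\bar\Theta E$, it gives $\hat E_n=\varrho\hat E_{n-1}+O(n^{\sigma-1})$. Since $\varrho<1$,
$$\hat E_n=O(n^{\sigma-1}),\qquad\hat g_n=\sum_p\hat Y_{p,n}+O(n^{\sigma-1}).\tag{9}$$

Next, $Y_p-\omega_p\Theta Y_p$ is a polynomial of degree at most $Q$, and $Y_{p,1}=\kappa_{1,p}$. So Lemma 8 gives
$$\hat Y_{p,n}=\omega_p\Big(\hat Y_{p,n-1}+\frac\alpha n\hat Y_{p,n-2}+\frac{\theta_p}n\hat g_{n-1}\Big)+O(n^{\sigma-2}).$$
Put $z_{p,n}=\omega_p^{-n}\hat Y_{p,n}$. The last equation first shows that $z_{p,n}-z_{p,n-1}=O(n^{\sigma-1})$. Together with (9), it then gives
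$$z_{p,n}=\Big(1+\frac{\beta_p}n\Big)z_{p,n-1}+\frac{\theta_p}n\sum_{p'\ne p}(\omega_{p'}/\omega_p)^{n-1}z_{p',n-1}+O(n^{\sigma-2}).$$

We remove the oscillating sum by a Harris–Lutz type substitution:
$$\tilde z_{p,n}=z_{p,n}-\frac{\theta_p}n\sum_{p'\ne p}\frac{(\omega_{p'}/\omega_p)^n}{\omega_{p'}/\omega_p-1}\,z_{p',n}=z_{p,n}+O(n^{\sigma-1}).$$
Then $\tilde z_{p,n}=(1+\beta_p/n)\tilde z_{p,n-1}+O(n^{\sigma-2})$, and therefore
$$n^{-\beta_p}\tilde z_{p,n}-(n-1)^{-\beta_p}\tilde z_{p,n-1}=O(n^{\sigma-2-\Re\beta_p}).\tag{10}$$
Let $\sigma'=\max(\sigma-\frac12,\beta^*)$. Summing (10) gives
$$\tilde z_{p,n}=O\Big(\sum_{l\le n}l^{\sigma-2}(n/l)^{\sigma'}\Big)=O(n^{\sigma'}).$$
So $\sigma'$ is admissible. After boundedly many repetitions, $\beta^*$ is admissible.

**Step 3: conclusion.** Use (10) with $\sigma=\beta^*$. If $\Re\beta_p>\beta^*-1$, the increments are summable, and $\tilde z_{p,n}=S_pn^{\beta_p}+O(n^{\beta^*-1})$ for some $S_p$. Otherwise $\tilde z_{p,n}=O(n^{\beta^*-1}\log n)$, and we put $S_p=0$. Now (9) gives the first claim.

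In the one-pole case the increments in (10) are $O(n^{-2})$, so
$$n^{-\beta}\hat Y_n=S+O(1/n),\qquad n^{-\beta}\hat g_n=S+O(1/n).\tag{11}$$
All exponents and constants used are bounded in terms of $s,Q,K,\varrho$, which proves uniformity.

Finally, suppose that all $f_{q,j}\ge0$ and $\theta>0$. Then $g_n\ge0$ and $\kappa_q=\lim_jf_{q,j}\ge0$. By (6),
$$\hat Y_n\ge\hat Y_{n-1}\ge\dots\ge\kappa_1>0.$$
Suppose $S=0$. If $\sigma\le\beta$ is admissible, summing (10) from $n$ to $\infty$ and using (9) shows that $\sigma-1$ is admissible. So every real $\sigma$ is admissible, contradicting $\hat Y_n\ge\kappa_1$. ∎

## 5. Proof of Theorem 3

We need a standard estimate from the Sathe–Selberg method.

**Lemma 9.** If $H$ is holomorphic near the disc $|y|\le r=k/\lambda$, then
$$[y^k]e^{\lambda y}H(y)=\frac{\lambda^k}{k!}\Big(H(r)+O\Big(\frac{\sqrt k}\lambda\max_{|y|\le r}|H'(y)|\Big)\Big).$$

*Proof.* The case $k=0$ is trivial. Otherwise use Cauchy's formula on $|y|=r$. The contribution of $H(y)-H(r)$ is at most
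$$e^kr^{1-k}\max|H'|\int_{-\pi}^{\pi}|t|\,e^{-k(1-\cos t)}dt.$$
The integral is $O(1/k)$. Apply Stirling's formula. ∎

**Formula (1).** Take $s=2$, $Q=1$ and $f_0=1$. This is the one-pole case with $\kappa_1=u$ and $\beta=(v_1+u)/2$. By (5),
$$Y_n=u\,c_n\,\mathbb E\prod_{j\ge2}f_{d_j}.$$
The functions $n^{-\beta}\hat Y_n/u$ are therefore entire. By (11) they converge at rate $O(1/n)$ on compact sets avoiding $u=0$. The maximum principle in $u$ extends this to all compact sets.

With all weights equal to 1, (11) and [SE] give
$$c_n/N_n=(2n/e)\big(1+O(1/n)\big).\tag{12}$$
Dividing proves (1). Positivity follows from Theorem 5.

**Part (a).** By analyticity we may assume that $u>1$ is real. Let $\mathcal D_u(x)$ and $C_u(x)$ count all diagrams and connected diagrams respectively, with weight $u$ per terminal chord. Extracting the component of the root gives
$$\mathcal D_u=1+C_u(x\mathcal D_u^2),\qquad x\mathcal D_u^2=x+2ux^2+\cdots.$$

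Scan a diagram from left to right. When one of $h$ open chords is closed, it is terminal exactly when it is the most recently opened of them. So $\mathcal D_u$ counts Dyck paths with weight $u+h-1$ on each down step from height $h$. The first-return decomposition gives $\mathcal D_u=1/(1-ux\mathcal D_{u+1})$, and these equations determine all the $\mathcal D_u$.

The series
$$H_u=\sum_{n\ge0}\frac{(u)_{2n}}{2^nn!}x^n,$$
which also appear in [BCDH], satisfy $H_u-H_{u-1}=uxH_{u+1}$. Hence $\mathcal D_u=H_u/H_{u-1}$.

We now use a theorem of Borinsky [Bo]. Fix a real $b$ and consider the real power series with a complete asymptotic expansion
$$h_n\sim2^n\Gamma(n+b)\big(\mathsf a(h)+a_1/n+a_2/n^2+\cdots\big).$$
They form a ring, closed under reciprocals when $h_0\ne0$. The ring is also closed under composition with, and inversion of, its members of the form $w=x+w_2x^2+\cdots$. The leading terms of Borinsky's product and chain rules are
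$$\mathsf a(h\tilde h)=h_0\,\mathsf a(\tilde h)+\tilde h_0\,\mathsf a(h),\qquad\mathsf a(h\circ w)=h_1\,\mathsf a(w)+e^{w_2/2}\,\mathsf a(h).$$

Take $b=u-\frac12$. By Stirling's series, $H_u$ and $H_{u-1}$ lie in the ring, and $\mathsf a(H_{u-1})=0$. So $\mathcal D_u$ and $C_u$ lie in it too, and
$$\mathsf a(\mathcal D_u)=\mathsf a(H_u),\qquad\mathsf a(x\mathcal D_u^2)=0,\qquad\mathsf a(\mathcal D_u)=e^u\,\mathsf a(C_u).$$
Therefore
$$c_n\mathbb Eu^T\sim e^{-u}\frac{(u)_{2n}}{2^nn!}\sim e^{-u}(2n-1)!!\,\frac{(2n)^{u-1}}{\Gamma(u)},$$
which identifies $\Phi_1(u,u)$. By (1), uniformly for complex $t$ near 0,
$$\log\mathbb Ee^{tT}=(e^t-1)(\log(2n)-1)-\log\Gamma(e^t)+O(1/n).$$
Differentiating at $t=0$ gives the mean and the variance.

**Part (b).** Take $m=1$ in (1) and apply Lemma 9 in each variable.

**Part (c).** With $v_1=u=1$, formula (1) shows that the probability generating function of $(J_2,\dots,J_m)$ converges locally uniformly. This gives convergence in law and of all moments.

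Let $r_n=\mathbb P(J_\ell(X_n)\ge1)$. Every gap of $C^-$ is a gap of $C$, so (3) gives
$$r_n\ge(1-O(n^{-2}))\min(r_{n-1},r_{n-2}).$$
For $n\ge\ell+2$, the root decomposition produces a diagram with word $0^{n-\ell-2}10^{\ell-1}1$, so $r_n>0$. Hence $\lim\mathbb EJ_\ell\ge\liminf r_n>0$. ∎

## 6. Proofs of Theorems 4 and 6

Assume the hypotheses of Theorem 6. To treat both theorems together, fix $\epsilon\in\{0,1\}$ and put
$$h=x^\epsilon\gamma,\qquad m_0=1+\epsilon,\qquad a=\theta+1-\epsilon>0,\qquad S'=Ss^{-\epsilon}.$$
Theorem 5 gives $\hat h_m=S'm^{\alpha+a-1}(1+O(1/m))$. Define
$$A_n(y)=\frac1{N_n}\sum_{k=0}^{n-m_0}y^k\,[x^n]\Theta^{n-m_0-k}h.$$

**Proposition 10.** The limit $\Psi(y)=\lim_nn^{-\alpha y}A_n(y)$ exists for $|y|<1$. The function $\Xi(y)=(1-y)^a\Psi(y)$ extends to a continuous positive function on $[0,1]$, with $\Xi(0)=1/N_{m_0}$ and $\Xi(1)=S'\Gamma(a)$. Uniformly for $0\le k\le n-m_0$,
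$$[y^k]A_n(y)\sim\Xi\big(\min(k/\lambda,1)\big)\,\Lambda_a(k,\lambda).$$

### 6.1 Decomposition at the last long step

By (6), $A_n(y)$ is a sum over increasing integer paths ending at $n$. Starting at $l\ge m_0$ has weight $\hat h_ly^{l-m_0}$. A step $l\to l+r+1$ has weight $B_{l,r}\hat g_{r+1}y^r$. Call the step *long* if $r\ge l$.

Cut each path at the end of its last long step, or at its start if it has none. This gives
$$A_n=\sum_{m=m_0}^nU_mV_{m,n}.\tag{13}$$
Here $V_{m,n}(y)$ is the total step weight of paths from $m$ to $n$ with no long step, and
$$U_m(y)=\hat h_my^{m-m_0}+\sum_{m_0\le l\le(m-1)/2}B_{l,m-1-l}\,\hat g_{m-l}\,y^{m-1-l}A_l(y).$$
All these polynomials have nonnegative coefficients.

**Estimate of $U_m$.** The series $h$ is dominated coefficientwise by a multiple of $\Pi$. For $\epsilon=1$, use $x\gamma=\Theta x/(s-1)$. Since $\sum_j\Theta^j\Pi=\sum_j(j+1)\Theta^j\phi$, the value $A_l(1)=O(l\hat\Pi_l)$ grows at most polynomially.

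For $2/3\le|y|\le3/2$ we have $|y^{m-1-l}A_l(y)|\le|y|^{m-m_0}(3/2)^lA_l(1)$. By (7), the sum in $U_m$ is $O(m^{\beta-m_0}|y|^{m-m_0})$. As $\beta-m_0=\alpha+a-2$,
$$U_m(y)=S'm^{\alpha+a-1}y^{m-m_0}\big(1+O(1/m)\big)\qquad(2/3\le|y|\le3/2).\tag{14}$$

**Estimate of $V_{m,n}$.** Let $|y|\le3/2$. Put $v_{m,n}=(m/n)^{\alpha y}V_{m,n}$, with $v_{m,m}=1$ and $v_{m,l}=0$ for $l<m$. Put also
$$v_n^*=\max_{l\le n}|v_{m,l}|,\qquad\Delta_n=v_{m,n}-v_{m,n-1}.$$
Split according to the last step, and bound the terms with $r\ge2$ by (7). For $n>m$ this gives
$$v_{m,n}=\Big(1-\frac{\alpha y}n\Big)v_{m,n-1}+\frac{\alpha y}nv_{m,n-2}+O(v^*_{n-1}/n^2).$$
Equivalently, $\Delta_n=-\alpha y\Delta_{n-1}/n+O(v^*_{n-1}/n^2)$.

This first gives $\Delta_n=O(v^*_{n-1}/n)$ for $n>m$. Substituting back gives $\Delta_n=O(v^*_{n-1}/n^2)$ for $n>m+1$. So $v_n^*$ is bounded uniformly in $m$ and $y$, the limit $v_{m,\infty}$ exists, and
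$$v_{m,n}=1+O(1/m),\qquad v_{m,n}=v_{m,\infty}+O(1/n)\qquad(m\le n,\ |y|\le3/2).\tag{15}$$

### 6.2 The limit function

Put
$$\Psi_n=n^{-\alpha y}A_n=\sum_{m\le n}U_m\,m^{-\alpha y}\,v_{m,n},\qquad\Psi=\sum_mU_m\,m^{-\alpha y}\,v_{m,\infty}.$$
Nonnegativity gives $|U_m(y)|\le U_m(\max(|y|,2/3))$. So by (14) and (15) there is a constant $c$ such that, for $|y|<1$,
$$|\Psi_n(y)|+n\,|\Psi_n(y)-\Psi(y)|=O\big((1-|y|)^{-c}\big).\tag{16}$$

We have $\Psi(0)=\hat h_{m_0}=1/N_{m_0}$. For $0<y<1$, all terms of $\Psi$ are nonnegative, and those with large $m$ are positive. As $y\uparrow1$,
$$\Psi(y)=S'\sum_mm^{a-1+\alpha(1-y)}y^{m-m_0}\big(1+O(1/m)\big)\sim S'\Gamma(a)(1-y)^{-a}.$$
Here we used that $\sum m^{t-1}y^m\sim\Gamma(t)(1-y)^{-t}$ locally uniformly in $t>0$, and that $(1-y)^{1-y}\to1$. This proves the claims about $\Xi$. In particular, $\Psi$ is bounded below on $[0,1)$ by a positive constant.

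### 6.3 The coefficients

Put $\eta=1/\log\lambda$. We treat three ranges of $k$.

**Range I: $k\le(1-\eta^3)\lambda$.** Apply Lemma 9 to $H=\Psi_n$ and to $H=(1-y)^{-a}$. By (16) and Cauchy's estimate, both error terms are $O(\lambda^{-1/2}\eta^{-O(1)})=o(1)$. Also $\Psi_n(k/\lambda)=\Psi(k/\lambda)+o(1)$. Dividing the two estimates proves the proposition in this range.

**Preparation for the other ranges.** In these ranges, $\Xi(\min(k/\lambda,1))\to S'\Gamma(a)$. Let $\mathsf p_\mu(j)$ be the Poisson probabilities with mean $\mu$, and put $\mu_m=\alpha\log(n/m)$. Define $\nu_m(j)\ge0$, for $j\in\mathbb Z$, by
$$U_mV_{m,n}=S'e^\lambda m^{a-1}y^{m-m_0}\sum_j\nu_m(j)y^j.$$
By (14) and (15), on the annulus $2/3\le|y|\le3/2$,
$$\sum_j\nu_m(j)y^j=e^{\mu_m(y-1)}\big(1+O(1/m)\big).$$
The $O(1/m)$ term is holomorphic there, so its $i$th Laurent coefficient is $O(m^{-1}(2/3)^{|i|})$. Therefore
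$$\nu_m(j)=\mathsf p_{\mu_m}(j)+O\Big(\frac1m\sum_{i\in\mathbb Z}(2/3)^{|i|}\,\mathsf p_{\mu_m}(j-i)\Big).\tag{17}$$
Nonnegativity also gives the Chernoff bounds
$$\nu_m(j)=O\big(y^{-j}e^{\mu_m(y-1)}\big),\qquad\mathsf p_\lambda(j)\le y^{-j}e^{\lambda(y-1)}\qquad(2/3\le y\le3/2).\tag{18}$$

From now on write $k'=k+m_0\le n$ and $j=k'-m$. Put
$$\tau_m=\Gamma(a)\frac{(a)_{m-m_0}}{(m-m_0)!}=m^{a-1}\big(1+O(1/m)\big).$$
By (13), $[y^k]A_n=S'e^\lambda\Sigma$, while $\Gamma(a)\Lambda_a(k,\lambda)=e^\lambda\Sigma^*$, where
$$\Sigma=\sum_{m=m_0}^nm^{a-1}\nu_m(j),\qquad\Sigma^*=\sum_{m=m_0}^n\tau_m\,\mathsf p_\lambda(j).$$
It remains to prove that $\Sigma\sim\Sigma^*$.

**Range II: $(1-\eta^3)\lambda<k<\lambda^4$.** The single term $j=\min(k,\lfloor\lambda\rfloor)$ gives
$$\Sigma^*\ge\lambda^{-O(1)}e^{-\eta^6\lambda}.$$
By (18) with $y=2/3$, the terms with $m>2\lambda^4$ contribute $O(e^{-\lambda})$. For the other terms, $\mu_m=\lambda-O(\log\lambda)$. By (18) with $y=1\pm\eta^2$, those with $|j-\lambda|>\eta^2\lambda$ contribute at most $\lambda^{O(1)}e^{-\eta^4\lambda/3}$ to either sum. Both contributions are $o(\Sigma^*)$.

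In the remaining terms, $j/\mu_m\to1$ uniformly. By log-concavity of the Poisson law, $\mathsf p_{\mu_m}(j-i)\le(5/4)^{|i|}\mathsf p_{\mu_m}(j)$ for large $n$. So (17) gives $\nu_m(j)=\mathsf p_{\mu_m}(j)(1+O(1/m))$. Moreover,
$$\log\frac{\mathsf p_{\mu_m}(j)}{\mathsf p_\lambda(j)}=\alpha\log m+j\log\Big(1-\frac{\alpha\log m}\lambda\Big)=O\Big(\eta^2\log\lambda+\frac{\log^2\lambda}\lambda\Big)=o(1).$$
Thus corresponding terms of $\Sigma$ and $\Sigma^*$ have ratio $1+o(1)+O(1/m)$.

It now suffices to show that bounded values of $m$ carry a vanishing share of $\Sigma^*$. For bounded $m$ we have $\mathsf p_\lambda(j-1)/\mathsf p_\lambda(j)=j/\lambda\ge1-o(1)$. So for fixed $m_1<m_2$, the share of the terms with $m\le m_1$ is at most
$$(1+o(1))\,\frac{\sum_{m\le m_1}\tau_m}{\sum_{m_1<m\le m_2}\tau_m}.$$
Since $a>0$, the series $\sum\tau_m$ diverges. Taking $m_2$ large makes this bound arbitrarily small.

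**Range III: $k\ge\lambda^4$.** By (18), both $\nu_m(j)$ and $\mathsf p_\lambda(j)$ are $O(e^{\lambda/2}(2/3)^{|j|})$. Since $\lambda\le k^{1/4}$, the terms with $|j|>k^{1/3}$ contribute $o(k^{a-1})$.

For $|j|\le k^{1/3}$ we have $m\sim k$ and $\mu_m-\mu_{k'}=O(k^{-2/3})$. By (17) and the bound $|\partial_\mu\mathsf p_\mu(j)|\le1$,
$$\nu_m(j)=\mathsf p_{\mu_{k'}}(j)+O(k^{-2/3}).$$
Every $j\in[0,k^{1/3}]$ occurs in the sums. This interval has mass $1-o(1)$ under both $\mathsf p_{\mu_{k'}}$ and $\mathsf p_\lambda$. Hence $\Sigma\sim k^{a-1}\sim\Sigma^*$, and Proposition 10 is proved. ∎

### 6.4 Conclusion

By Lemma 7, Theorem 6 is the case $\epsilon=0$.

For Theorem 4, take $\epsilon=1$, $s=2$, $Q=1$ and all $f_j=1$. Then $\alpha=\theta=a=\frac12$, and $S'=1/e$ by (12). Since $h=x\gamma=\Theta x$, equation (5) gives
$$\mathbb P(t_1=n-k)=\frac{N_n}{c_n}[y^k]A_n(y).$$
By (12) and Proposition 10, the uniform formula holds with $\chi=e\,\Xi/2$.

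For the two special cases, note that
$$e^{-\lambda}\Lambda_{1/2}(k,\lambda)=\sum_{j\le k}\mathsf p_\lambda(j)\frac{(1/2)_{k-j}}{(k-j)!},\qquad\frac{(1/2)_i}{i!}\sim(\pi i)^{-1/2}.$$

Suppose $z$ is bounded, and put $k-j=w\sqrt\lambda$. The local central limit theorem turns the sum into a Riemann sum for the stated integral. Small $w$ is controlled by $\mathsf p_\lambda(j)=O(\lambda^{-1/2})$, and large $w$ by Chebyshev's inequality.

Suppose $z\to\infty$, and put $D=k-\lambda$. By Chebyshev's inequality, the terms with $j\le\lambda+D/2$ sum to $(1+o(1))(\pi D)^{-1/2}$. For larger $j$, monotonicity and Chebyshev's inequality give $\mathsf p_\lambda(j)=o(1/D)$, so those terms contribute $o(D^{-1/2})$. Since $e^\lambda=\sqrt n$, Theorem 4 follows. ∎
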